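\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title[Cold ions beyond blow-up]{Delta-shocks and large-data local energy decay for the pressureless Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We follow cold ions with Boltzmann electrons on the line past the breakdown of smooth solutions and for all later time. Every state of finite energy, possibly with vacuum and point masses, generates a unique global entropy solution. Our main result is that these solutions, whatever their size, return locally to the constant state in time average: the mean energy in an expanding window decays at an algebraic rate, with a constant depending only on the total energy. In particular, there are no time-periodic breathers of any amplitude. The proof rests on an exact Morawetz identity whose sign does not depend on the size of the solution. We also prove the conjecture of Bae, Kim and Kwon that their $|x|^{-2/3}$ density singularity turns into a Dirac mass accompanied by a jump in the velocity, and we show that such masses are transient.

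\noindent{\it Keywords}: Euler-Poisson system; Cold ion; Delta-shock; Entropy solution; Morawetz estimate
\end{abstract}

\maketitle

\section{Introduction}
Cold ions in a one-dimensional electrostatic plasma with Boltzmann electrons obey
\begin{subequations}\label{EP}
\begin{align}
&\rho_t+(\rho u)_x=0,\label{EP1}\\
&u_t+uu_x=-\phi_x,\label{EP2}\\
&-\phi_{xx}=\rho-e^\phi.\label{EP3}
\end{align}
\end{subequations}
Here $x\in\R$, and the density $\rho$, velocity $u$ and potential $\phi$ approach $(1,0,0)$ at infinity. For non-smooth solutions, \eqref{EP2} is replaced by the conservation of momentum,
\begin{equation}\label{mom}
(\rho u)_t+(\rho u^2+\Pi)_x=0,\qquad \Pi:=e^\phi-1-\tfrac12\phi_x^2 .
\end{equation}

Smooth solutions exist locally in time \cite{LLS} and can break down \cite{BCK,CKKT}. Bae, Kim and Kwon \cite{BKK} constructed solutions whose density at the blow-up time behaves like $|x-x_*|^{-2/3}$. They conjectured that a Dirac mass and a velocity jump appear afterwards. They also pointed to the question of global existence that underlies any study of the large-time dynamics.

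The known large-time results need more dispersion, friction, or an a priori assumption. Small irrotational solutions in three dimensions are global and scatter \cite{EJW}. The damped one-dimensional system is treated in \cite{CKKT,CKKT2}. For warm ions, solitary waves are conditionally asymptotically stable \cite{BCM}. Closest to our main theorem is the work of Maeda and Mizumachi \cite{MM} on the one-dimensional ion system. They use virial estimates to prove local decay, in time average, of solutions that stay small.

In this paper we continue every finite-energy solution of \eqref{EP} for all time and prove local energy decay, with a rate, without assuming smallness, smoothness or symmetry. We also confirm the conjecture of \cite{BKK}.

\subsection{Entropy solutions}
A \emph{state of finite energy} consists of a Radon measure $\rho\ge0$ for which \eqref{EP3} has a solution $\phi\in H^1(\R)$, and a velocity $u\in L^2(\rho)$. The potential is unique because $e^\phi$ is increasing. The energy is the total mass of the measure
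\[
\mathbf e:=\tfrac12u^2\rho+\big(\tfrac12\phi_x^2+W(\phi)\big)\,dx,\qquad W(\phi):=(\phi-1)e^\phi+1\ge0 .
\]
By \eqref{EP3}, $\rho$ gives infinite mass to each half-line. Hence $\rho$ is the push-forward $X_\#dm$ of Lebesgue measure by a nondecreasing map $X:\R\to\R$, unique up to a shift of the mass label $m$. Let $\cX$ be the set of all such maps. For $X\in\cX$, let $M$ be its generalized inverse, so that $M_x=\rho$. Then $N:=M+\phi_x$ is a $C^1$ function with $N_x=e^\phi$. We set
\[
F[X](m):=m-N(X(m)),\qquad \cE[X]:=\int_\R\tfrac12\phi_x^2+W(\phi)\,dx .
\]
Away from the atoms of $\rho$, $F[X]=-\phi_x\circ X$ is the electric force.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R)$. Given an initial state, choose $X_0\in\cX$ with $\rho_0=(X_0)_\#dm$ and put
\[
Y_0:=u_0\circ X_0\in L^2,\qquad \cK:=\{X\in X_0+L^2(\R):\ X\text{ is nondecreasing}\}.
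\]
The set $\cK$ is closed and convex, and $\cK\subset\cX$ by Lemma~\ref{poisson}.

\begin{defi*}
An \emph{entropy solution} is a locally Lipschitz curve $t\mapsto(X,Y)\in\cK\times L^2$ starting at $(X_0,Y_0)$ such that, for almost every $t$,
\begin{equation}\label{VI}
Y_t=F[X],\qquad \langle Y-X_t,\wt X-X\rangle\le0\quad\text{for all }\wt X\in\cK .
\end{equation}
Its density and momentum are $\rho:=X_\#dm$ and $\rho u:=X_\#(Y\,dm)$.
\end{defi*}

This is the selection principle of Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW}, which builds on \cite{BG,NS}. For finite mass and a linear Poisson equation, it is equivalent to the entropy condition for the scalar equation satisfied by $M$ \cite{CG}; see also \cite{LT}. Inside a point mass, $Y$ records the momentum of each absorbed particle. The evolution is therefore a semigroup in $(X,Y)$ rather than in $(\rho,u)$.

\subsection{Main results}
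By a \emph{smooth solution} we mean one with $(\rho-1,u)$ continuous in time with values in $H^4\times H^5$ and $\inf\rho_0>0$, as in \cite{BKK}.

\begin{theorem}\label{thmA}
Every initial state of energy at most $H$ has a unique entropy solution on $[0,\infty)$. It satisfies \eqref{EP1}, \eqref{EP3} and \eqref{mom} in distributions, has energy at most $H$ at every time, and agrees with the smooth solution as long as the latter exists. Two such solutions with $X_0-\wt X_0\in L^2$ satisfy
\[
\|X(t)-\wt X(t)\|+\|Y(t)-\wt Y(t)\|\le e^{C(H)t}\big(\|X_0-\wt X_0\|+\|Y_0-\wt Y_0\|\big).
\]
\end{theorem}

The next theorem is the main result.

\begin{theorem}\label{thmB}
Let $\sigma=1/108$. For every $H>0$ there is $C=C(H)$ such that the following hold for every entropy solution with initial energy at most $H$.
\begin{enumerate}[(i)]
\item For all $t_0\ge0$, $x_0\in\R$ and $T\ge1$,
\begin{equation}\label{decay}
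\frac1T\int_{t_0}^{t_0+T}\mathbf e\big([x_0-T^\sigma,x_0+T^\sigma],t\big)\,dt\le CT^{-\sigma}.
\end{equation}
\item Let $\mathfrak M_\mu(t)$ be the total mass of all atoms of $\rho(t)$ of mass at least $\mu$. For $0<\mu\le1$, $t_0\ge0$ and $T\ge1$,
\[
\frac1T\int_{t_0}^{t_0+T}\mathfrak M_\mu(t)\,dt\le C\mu^{-2}T^{-1/2}.
\]
\item If $X(\cdot,t)$ is constant on a fixed interval of length $\mu$ for all $t\in[t_1,t_2]$, then $(t_2-t_1)^2\le96H\mu^{-3}$.
\end{enumerate}
\end{theorem}

In particular, the only time-periodic solution of finite energy is the constant state. The constant in \eqref{decay} does not depend on $t_0$ or $x_0$, so slowly moving structures are excluded as well. Indeed, fix $R$ and let $|\dot x_0(t)|\le c$ with $c$ small. Applying \eqref{decay} on consecutive intervals of length $1/c$ shows that the long-time mean of the energy in $\{|x-x_0(t)|\le R\}$ is at most $Cc^\sigma$.

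To state the last result, consider a smooth solution with maximal existence time $T_*<\infty$, and let $v:=X_m=1/(\rho\circ X)$. We show in Section~\ref{sec4} that $v$ and $v_t$ have $C^3$ limits $v_*$ and $\dot v_*$ as $t\nearrow T_*$, and that $v_*$ has a zero. We call the blow-up \emph{transversal} if $\dot v_*<0$ at every zero of $v_*$. This holds whenever $\|\rho(t)\|_{L^\infty}=O((T_*-t)^{-1})$.

\begin{theorem}\label{thmC}
Suppose that a smooth solution blows up transversally. Let $v_*(m_*)=0$ and $\gamma(t):=X(m_*,t)$. For all sufficiently small $\tau=t-T_*>0$, the entropy solution has the following properties.
\begin{enumerate}[(i)]
\item The density has an atom at $\gamma(t)$, whose mass $\mathfrak m(t)>0$ is nondecreasing. Moreover, $\dot\gamma=u(\gamma,t)$ for almost every such $t$, and
\[
u(\gamma-,t)>u(\gamma,t)>u(\gamma+,t).
\]
\item Suppose that $m_*$ is the only zero and $\kappa:=v_*''(m_*)>0$. Put $\lambda:=-\dot v_*(m_*)$. Then $\rho=\mathfrak m\,\delta_\gamma+\rho_r\,dx$, the velocity is Lipschitz on each side of $\gamma$, and
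\[
\mathfrak m=\sqrt{24\lambda\tau/\kappa}+O(\tau),\qquad u(\gamma-,t)-u(\gamma+,t)=\lambda\mathfrak m+O(\tau).
\]
Near $\gamma$, the function $\rho_r$ is comparable to $(\tau+|x-\gamma|^{2/3})^{-1}$, uniformly in $\tau$.
\end{enumerate}
The solutions of \cite[Theorem 1.1]{BKK}, with $\ve$ sufficiently small, satisfy all these hypotheses.
\end{theorem}

For a pressureless gas with no force and analytic data, the birth of a point mass is described in \cite{BCH}.

Theorem~\ref{thmB} comes from the following identity for the displacement $\xi=X-m$ of a smooth, rapidly decaying solution:
\begin{equation}\label{formal}
\frac{d}{dt}\int_\R(\xi+2m\xi_m)\,\xi_t\,dm=-\int_\R(e^\phi-1)^2+\tfrac12(3\rho+e^\phi)(e^\phi-1-\phi)\,dx .
\end{equation}
The use of virial functionals for local decay follows \cite{KMM,AIT,MM}. The new point is that the dilation is performed in the mass variable. The right-hand side then has a sign at every amplitude, for the sole reason that $\rho\ge0$.

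The uniform rate in \eqref{decay} is a nonlinear effect. The linearized system has group velocity $(1+k^2)^{-3/2}$, so a packet of unit energy and large frequency $k$ stays in place for an arbitrarily long time. In the nonlinear system such a packet breaks and dissipates. This is how we control the functional in \eqref{formal}, which is not bounded by the energy.

We have not optimized $\sigma$; for global smooth solutions the proof gives $1/18$. Solitary waves show that the decay can only be local. We do not prove that the time average can be removed, and we do not decide whether small smooth solutions remain smooth.

\emph{Outline of the paper:} Section~\ref{sec2} constructs the global solution and derives Theorem~\ref{thmB} from a Morawetz estimate, which is proved in Section~\ref{sec3}. Section~\ref{sec4} treats the formation of the delta-shock. The Appendix contains the estimates for the Poisson equation and checks the hypotheses of Theorem~\ref{thmC} for the data of \cite{BKK}.

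\section{Global estimates in the mass variable}\label{sec2}
In Sections~\ref{sec2} and~\ref{sec3}, constants depend only on $H$ unless stated otherwise.

\subsection{Calculus on the graph of $X$}
For $X\in\cX$, let $\Gamma$ be the graph of $X$ in the $(m,x)$-plane, with its jumps filled in by segments. Parametrized by $m+x$, it is a Lipschitz curve along which $m$ and $x$ are nondecreasing, and
\[
\int_\Gamma f\,dm=\int_\R f(m,X(m))\,dm,\qquad \int_\Gamma f\,dx=\int_\R f(M(x),x)\,dx .
\]
This lets us treat vacuum and point masses together. Since $\phi_x=N-M$ is locally bounded, the functions
\[
\phi=\phi(x),\qquad a:=e^\phi-1,\qquad F:=m-N(x),\qquad \Pi:=a-\tfrac12F^2,\qquad \xi:=x-m
\]
are locally Lipschitz on $\Gamma$. We have $F=-\phi_x$ almost everywhere for $dx$, so $\Pi$ agrees with \eqref{mom}. The chain rule gives
\begin{equation}\label{forms}
\begin{gathered}
d\phi=-F\,dx,\qquad dF=dm-e^\phi dx,\qquad d\Pi=-F\,dm,\\
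d\xi=-a\,dx-dF,\qquad F\,d\xi=d(\Pi-\phi).
\end{gathered}
\end{equation}
In norms and convolutions, functions on $\Gamma$ are regarded as functions of $m$.

\subsection{Preliminary estimates}
\begin{lemma}\label{static}
Let $X\in\cX$ and $\cE[X]\le H$. Then
\begin{equation}\label{bd1}
\sup_\Gamma\,(|\phi|+|F|)\le C,\qquad \int_\Gamma(\phi^2+F^2)(dm+dx)\le C .
\end{equation}
Any two points $(m,x)$ and $(m',x')$ of $\Gamma$ satisfy
\begin{equation}\label{bd2}
|x-x'|\le C(1+|m-m'|),\qquad |m-m'|\le C(1+|x-x'|).
\end{equation}
Finally, for all $m,h\in\R$,
\begin{equation}\label{bd3}
|\xi(m+h)-\xi(m)|\le C(1+|h|^{1/2}),\qquad \|\xi(\cdot+h)-\xi\|\le C(1+|h|).
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{BCK}, we have $|\int_0^{\phi(x)}\sqrt{2W(s)}\,ds|\le\cE[X]$. Hence $|\phi|\le C$, and $W(\phi)$ is comparable to $\phi^2$. The bounds $\phi_{xx}\le C$ and $\int\phi_x^2\,dx\le2H$ imply $|\phi_x|\le C$. On a segment of $\Gamma$ where $x$ is constant, $F$ lies between the one-sided limits of $-\phi_x$. Thus $|F|\le C$.

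The $dx$ integral in \eqref{bd1} is bounded by the energy. The $dm$ integral is then bounded because
\[
(\phi^2+F^2)\,dm=\big((\phi^2+F^2)e^\phi+2\phi F^2\big)dx+d\big(\phi^2F+\tfrac13F^3\big).
\]
Since $N$ is bi-Lipschitz and $|m-N(x)|\le C$ on $\Gamma$, we get \eqref{bd2}. For $h>0$, \eqref{forms} and \eqref{bd2} give
\[
|\xi(m+h)-\xi(m)|^2\le C(1+h)\int_{X(m)}^{X(m+h)}a^2\,dx+2|F(m+h)-F(m)|^2 .
\]
Taking the supremum and the integral in $m$ proves \eqref{bd3}.
\end{proof}

A \emph{cluster} of $X$ is a maximal open interval on which $X$ is constant. Clusters correspond to atoms of $\rho$. The next lemma is the version on the line of a characterization in \cite{NS,BGSW}.

\begin{lemma}\label{cone}
Let $X\in\cK$ and $\eta\in L^2$. Then $\langle\eta,\wt X-X\rangle\le0$ for all $\wt X\in\cK$ if and only if $\eta=q_m$, where $q\ge0$ is continuous and vanishes outside the clusters of $X$. Also, if a curve in $\cK$ is differentiable at an interior time $t$, then $X_t$ is constant on each cluster of $X(t)$.
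\end{lemma}

\begin{proof}
Assume the inequality. For $g\in C_c^1$ and small $\ve>0$ we have $X\pm\ve g(X)\in\cK$, so $X_\#(\eta\,dm)=0$. If $m_1<m_2$ lie outside the clusters, then $(m_1,m_2)$ is, up to endpoints, the preimage of an interval. Hence $\int_{m_1}^{m_2}\eta\,dm=0$. So $\eta$ has a primitive $q$ vanishing outside the clusters, and $\eta=0$ almost everywhere there. Now let $g$ be smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. The choice $\wt X=X+\ve(1_{\{m>m_1\}}-g(X))$ gives $-q(m_1)\le0$ for any $m_1$.

Conversely, on each cluster $\int q_m(\wt X-X)\,dm=-\int q\,d\wt X\le0$. For the last claim, note that on a cluster of $X(t)$ the quotient $(X(t+h)-X(t))/h$ is nondecreasing for $h>0$ and nonincreasing for $h<0$.
\end{proof}

\subsection{Global continuation}
\begin{proof}[Proof of Theorem~\ref{thmA}]
We use the following result on closed convex sets in a Hilbert space \cite[Lemma 3.1 and Theorem 3.6]{Br}. Given $Y\in C([0,T];L^2)$ and $X(0)\in\cK$, the inequality in \eqref{VI} has a unique absolutely continuous solution $X:[0,T]\to\cK$, and two such solutions satisfy
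\begin{equation}\label{contr}
\|X(t)-\wt X(t)\|\le\|X(0)-\wt X(0)\|+\int_0^t\|Y-\wt Y\|\,ds .
\end{equation}
Testing with $X(t\pm h)$ gives $\langle Y-X_t,X_t\rangle=0$, so $\|X_t\|\le\|Y\|$.

By Lemmas~\ref{static} and~\ref{poisson}, $F$ is bounded and Lipschitz on $\cK\cap\{\|X-X_0\|\le1\}$. Therefore $Y\mapsto Y_0+\int_0^tF[X]\,ds$ is a contraction on $\{\sup_t\|Y-Y_0\|\le1\}$ for a time depending only on a bound for $\cE[X_0]+\|Y_0\|$. This gives a unique local solution for any $Y_0\in L^2$.

By Lemma~\ref{cone},
\begin{equation}\label{sys}
X_t=Y-q_m,\qquad Y_t=F,\qquad q\ge0,
\end{equation}
where $q$ vanishes outside the clusters. On a cluster $F_m=1$, so $\langle F,q_m\rangle=-\int q\,dm$. Lemma~\ref{poisson} gives $\frac d{dt}\cE[X]=-\langle F,X_t\rangle$. Hence
\begin{equation}\label{energy}
\tfrac12\|Y(t)\|^2+\cE[X(t)]+\int_0^t\!\!\int_\R q\,dm\,ds=\tfrac12\|Y_0\|^2+\cE[X_0]\le H .
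\end{equation}
The solution is therefore global. Its energy is at most $H$, because $u\circ X$ is obtained by averaging $Y$ over each cluster. The stability estimate follows from \eqref{contr}, Lemma~\ref{poisson} and Gronwall's inequality.

For almost every $t$, $X_t$ is constant on each cluster and $q_m$ has mean zero there, so $X_t=u\circ X$. For $g\in C_c^\infty(\R)$ we obtain, using $F\,dm=-d\Pi$,
\begin{equation}\label{weak}
\frac d{dt}\int g\,d\rho=\int g'u\,d\rho,\qquad
\frac d{dt}\int gu\,d\rho=\int\big(g'(X)X_tY+g(X)F\big)dm=\int g'\,(u^2d\rho+\Pi\,dx).
\end{equation}
These are \eqref{EP1} and \eqref{mom}. Finally, the flow of a smooth solution solves \eqref{sys} with $q=0$, so it is the entropy solution.
\end{proof}

Fix an even function $K^0\ge0$ in $C_c^\infty(-\frac12,\frac12)$ with integral one. Set $K=K^0*K^0$, $K_h=h^{-1}K(\cdot/h)$ and $S_hf=K_h*f$. For $h>0$, define
\begin{equation}\label{wyp}
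w:=(S_hX)_m=\int_\Gamma K_h(m-m')\,dx'\ge0,\qquad y:=(S_hY)_m,\qquad p:=(S_hq)_{mm}.
\end{equation}
By \eqref{sys}, \eqref{forms} and \eqref{bd1}, there is $\omega=\omega(H)>0$ such that
\begin{equation}\label{hill}
w_t=y-p,\qquad 1-Cw\le y_t\le1-\omega^2w .
\end{equation}
We also fix $\chi_0\in C_c^\infty(-2,2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$.

We call a time interval $[t_0,t_0+T]$ \emph{quiet} if
\begin{equation}\label{quiet}
\int_{t_0}^{t_0+2T}\!\!\int_\R q\,dm\,dt\le T^{-4}.
\end{equation}

\begin{proposition}\label{mainprop}
Let $A\ge1$. There are $C$ and $T_0$, depending only on $H$ and $A$, such that for every quiet interval with $T\ge T_0$ and every $m_0\in\R$,
\[
\frac1T\int_{t_0}^{t_0+T}\!\!\int_{\Gamma(t)\cap\{|m-m_0|\le A\sqrt T\}}\phi^2\,(dm+dx)\,dt\le CT^{-1/6}.
\]
\end{proposition}

We postpone the proof to Section~\ref{sec3}.

\subsection{Proof of Theorem~\ref{thmB}}
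\mbox{}

Step 1: We pass to a window fixed in space. Let $[t_0,t_0+T]$ be quiet with $T$ large, and let a bar denote the mean over this interval. Choose $m_0$ with $(m_0,x_0)\in\Gamma(t_0)$. By \eqref{bd3} we have $|\xi-S_T\xi|\le C\sqrt T$, and $|\partial_tS_T\xi|\le CT^{-1/2}\|X_t\|$. Thus $|X(m_0,t)-x_0|\le C\sqrt T$ throughout the interval. By \eqref{bd2} and Proposition~\ref{mainprop} with a suitable $A=A(H)$,
\[
\overline{\int_{|x-x_0|\le\sqrt T}\phi^2\,(d\rho+dx)}\le Cr^{-3},\qquad r:=T^{1/18}.
\]

Step 2: We recover the full energy. Let $\theta=\chi_0((x-x_0)/r)$. By \eqref{bd2} and the Cauchy--Schwarz inequality, the mean of $\int\theta|\phi|(d\rho+dx)$ is at most $C/r$. Testing \eqref{EP3} with $\theta\phi$ gives
\[
\int\theta\phi_x^2\,dx=\int\theta\phi\,(d\rho-e^\phi dx)+\frac12\int\theta''\phi^2\,dx .
\]
Consequently
\begin{equation}\label{pot}
\overline{\int\theta\,(\phi^2+\phi_x^2+|\Pi|)\,dx}\le C/r .
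\end{equation}
Let $g$ be the compactly supported primitive of $\theta-\theta_1$, where $\theta_1=(r/T)\chi_0((x-x_0)/T)$. Then
\[
\Big|\int gu\,d\rho\Big|\le Cr\sqrt T,\qquad \int\theta_1\,(u^2d\rho+|\Pi|\,dx)\le Cr/\sqrt T .
\]
Averaging the second identity in \eqref{weak} and using \eqref{pot}, we find that the mean of $\int\theta u^2d\rho$ is at most $C/r+Cr/\sqrt T\le C/r$. So on every sufficiently long quiet interval,
\begin{equation}\label{quietdecay}
\overline{\mathbf e\big([x_0-T^{1/18},x_0+T^{1/18}]\big)}\le CT^{-1/18}.
\end{equation}

Step 3: We prove (i). The claim is trivial for bounded $T$. For large $T$, cover $[t_0,t_0+T]$ by consecutive intervals of length $T_1=T^{1/6}$. By \eqref{energy}, at most $2HT_1^4$ of them are not quiet. These contribute at most $2H^2T_1^5=2H^2T^{5/6}$ to the integral in \eqref{decay}. On the others we apply \eqref{quietdecay} with $T_1$ in place of $T$. Since $T_1^{1/18}=T^\sigma$, we obtain (i).

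Step 4: We prove (ii). Take $h=\mu/4$ in \eqref{wyp}. Then $|\{m:w=0\}|\ge\mathfrak M_\mu/2$. By \eqref{bd3} and \eqref{energy},
\[
\|w-1\|+\|w_t\|\le C\mu^{-1},\qquad \int_0^\infty\!\!\int_\R|p|\,dm\,dt\le C\mu^{-2}.
\]
By \eqref{hill}, there is $w_0\in(0,\frac12]$ such that $y_t\ge\frac12$ on the set $\{m:w\le w_0\}$. This set has measure at most $C\mu^{-2}$. Let $\beta(w)=\chi_0(2w/w_0)$ and, for $\ve>0$,
\[
G(t):=\ve\int\beta(w)\arctan(y/\ve)\,dm .
\]
Then $|G|\le C\ve\mu^{-2}$ and
\[
\dot G\ge\tfrac14\,\big|\{m:w=0,\ |y|\le\ve\}\big|-C\ve\mu^{-2}.
\]
So the subset of $\R\times[t_0,t_0+T]$ where $w=0$ and $|y|\le\ve$ has measure at most $C\ve\mu^{-2}T$. Almost everywhere on $\{w=0\}$ we have $w_t=0$, that is, $y=p$. So the subset where $w=0$ and $|y|>\ve$ has measure at most $C\ve^{-1}\mu^{-2}$. The choice $\ve=T^{-1/2}$ proves (ii).

Step 5: In the situation of (iii), $Y(t_2)-Y(t_1)$ is affine with slope $t_2-t_1$ on the given interval. Hence $(t_2-t_1)^2\mu^3/12\le\|Y(t_2)-Y(t_1)\|^2\le8H$. \qed

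\section{The Morawetz estimate}\label{sec3}
We begin with the local form of \eqref{formal}.

\begin{lemma}\label{identity}
Let $\Theta:=\frac12(3a-\phi)F-\frac12F^3$. On $\Gamma$,
\[
2(\Pi-\phi)\,dm-\Pi\,d\xi=a^2\,dx+\tfrac12(a-\phi)(3\,dm+e^\phi dx)+d\Theta .
\]
\end{lemma}

\begin{proof}
The left-hand side equals $(3a-2\phi-\frac32F^2)\,dm-(a-\frac12F^2)\,dx$. By \eqref{forms},
\[
d\Theta=\tfrac12(3a-\phi-3F^2)\,dm+\tfrac12\big(F^2-(3a-\phi)e^\phi\big)dx .
\]
The terms containing $F$ cancel in the difference, which is
\[
\tfrac32(a-\phi)\,dm+\big(ae^\phi-a+\tfrac12(a-\phi)e^\phi\big)dx .\qedhere
\]
\end{proof}

From now on we are in the setting of Proposition~\ref{mainprop}, and constants may also depend on $A$. After a translation, $t_0=m_0=0$. We use the scales
\[
\ell=T^{-4/3},\qquad L=T^{1/3},\qquad R=AT^{1/2},\qquad R_1=T^{2/3},\qquad \ve=T^{-1/6}.
\]
They are chosen so that
\begin{equation}\label{scales}
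L^{-1/2}+L/R+R/R_1+\ell RR_1+RR_1^{1/2}/T\le C\ve .
\end{equation}
Write $S=S_\ell$ and $\Lambda=S_L$.

The next lemma says that $X$ is Lipschitz down to the scale $\ell$ when little energy is dissipated. It is a quantitative form of the blow-up criterion of \cite{BCK}.

\begin{lemma}\label{lip}
For $0\le t\le T$ we have $|(S\xi)_m|\le C$. Moreover, $F$ oscillates by at most $C\ell$ on the part of $\Gamma(t)$ lying over any $m$-interval of length $4\ell$.
\end{lemma}

\begin{proof}
Take $h=\ell$ in \eqref{wyp}, and assume $T\ge\pi/\omega$. Multiply the inequality $y_t+\omega^2w\le1$ at time $s$ by $\sin\omega(s-t)$, and integrate over $t\le s\le t+\pi/\omega$. Using $y=w_t+p$ and integrating by parts twice, we get
\[
w(m,t)+w(m,t+\pi/\omega)\le\frac2{\omega^2}+\int_t^{t+\pi/\omega}|p|\,ds\le\frac2{\omega^2}+C\ell^{-3}T^{-4}\le C .
\]
Thus $0\le w\le C$. Since $K$ is positive near the origin, $x$ varies by at most $C\ell$ over any $m$-interval of length $4\ell$. The same is then true of $F=m-N(x)$.
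\end{proof}

Let $\chi=\chi_0(m/R)$, and let $\psi$ be the compactly supported primitive of $\chi-(R/R_1)\chi_0(m/R_1)$. For large $T$,
\[
|\psi|\le CR,\qquad |\psi'-\chi|\le C\ve,\qquad \operatorname{supp}\psi\subset[-2R_1,2R_1].
\]
The energy does not control $\xi$ itself, so we replace it in \eqref{formal} by $\xi^\sharp:=\xi-\Lambda\xi$. By \eqref{bd3}, $\|\xi^\sharp\|\le CL$. The replacement produces a long-wave term which is not small. The following lemma shows that the term $a^2dx$ of Lemma~\ref{identity} absorbs it.

\begin{lemma}\label{long}
At every time,
\[
-\int\chi\,\Pi\,(\Lambda\xi)_m\,dm\le\int_\Gamma\chi a^2\,dx+C\ve .
\]
\end{lemma}

\begin{proof}
By \eqref{forms},
\[
-(\Lambda\xi)_m=b+(\Lambda F)_m,\qquad b(m):=\int_\Gamma K_L(m-m')\,a(x')\,dx' .
\]
Lemma~\ref{static} and the Cauchy--Schwarz inequality give $|b|+|b_m|\le CL^{-1/2}$. Also, $(\Lambda F)_m$ is $O(1/L)$ in both $L^2$ and $L^\infty$. In particular,
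\begin{equation}\label{schur}
\int_\Gamma K_L(m-m')\,dx'=1+(\Lambda\xi)_m\le1+C\ve .
\end{equation}
Put $f=\chi b$, so that $|f|+|f_m|\le C\ve$. Since $\|\Pi\|\le C$ and $\Pi-a=-F^2/2$, the quantity to be estimated equals $\int fa\,dm+O(\ve)$. Using $dm=(1+a)\,dx+dF$ and integrating by parts, we find
\[
\int_\Gamma fa\,dm=\int_\Gamma fa\,dx+\int_\Gamma f\,(a^2+e^\phi F^2)\,dx-\int_\Gamma f_m\,aF\,dm=\int_\Gamma fa\,dx+O(\ve).
\]
Finally, because $2a(x)a(x')\le a(x)^2+a(x')^2$ and $K$ is even,
\[
\int_\Gamma fa\,dx\le\int_\Gamma\!\int_\Gamma\frac{\chi(m)+\chi(m')}2\,K_L(m-m')\,a(x)^2\,dx'dx .
\]
On the support of the kernel, $|\chi(m')-\chi(m)|\le CL/R$. The claim now follows from \eqref{schur} and \eqref{bd1}.
\end{proof}

\subsection{Proof of Proposition~\ref{mainprop}}
Define
\[
J(t):=\int\big(2\psi\,(S\xi)_m+\chi\,S\xi^\sharp\big)\,SY\,dm .
\]
This function is Lipschitz in $t$. By Lemma~\ref{lip} and \eqref{scales},
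\begin{equation}\label{Jbound}
|J(t)|\le C(RR_1^{1/2}+L)\le C\ve T,\qquad 0\le t\le T .
\end{equation}
Write $\dot J=J_1+J_2$, where the derivative falls on $\xi$ in $J_1$ and on $Y$ in $J_2$.

\emph{Estimate of $J_1$}: Let $V=SY$. Since $\xi_t=Y-q_m$,
\[
J_1=\int(\chi-\psi')V^2\,dm-\int\chi V\Lambda V\,dm-\int\big(2\psi\,(Sq)_{mm}+\chi(1-\Lambda)(Sq)_m\big)V\,dm .
\]
The first integral is $O(\ve)$. For the second, write $\Lambda=\Lambda_0^2$, where $\Lambda_0$ is convolution with $L^{-1}K^0(\cdot/L)$. The commutator of $\Lambda_0$ with $\chi$ has norm $O(L/R)$ on $L^2$, so
\[
\int\chi V\Lambda V\,dm=\int\chi(\Lambda_0V)^2\,dm+O(\ve)\ge-C\ve .
\]
By Young's inequality, the third integral is bounded by $CR\ell^{-5/2}\int q\,dm$, and $R\ell^{-5/2}=AT^{23/6}$. Therefore
\begin{equation}\label{J1}
J_1\le C\ve+CT^4\int q\,dm .
\end{equation}

\emph{Estimate of $J_2$}: Moving one mollifier onto the other factor, we have
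\[
J_2=2\int_\Gamma S(\psi\,SF)\,d\xi+\int\xi^\sharp\,S(\chi\,SF)\,dm .
\]
By Lemma~\ref{lip}, at every point of $\Gamma$,
\[
|S(\psi\,SF)-\psi F|\le CR\ell,\qquad |S(\chi\,SF)-\chi F|\le C\ell .
\]
Both differences vanish for $|m|\ge3R_1$. By \eqref{bd2}, the total variation of $\xi$ over $|m|\le3R_1$ is at most $CR_1$. Removing the mollifiers thus costs at most $C\ell(RR_1+LR_1^{1/2})\le C\ve$.

We now use \eqref{forms} and integrate by parts along $\Gamma$. Since $|\Pi-\phi|\le C(\phi^2+F^2)$,
\[
2\int_\Gamma\psi F\,d\xi=-2\int\psi'(\Pi-\phi)\,dm=-2\int\chi(\Pi-\phi)\,dm+O(\ve).
\]
Similarly,
\[
\int\chi\xi^\sharp F\,dm=-\int_\Gamma\chi\xi^\sharp\,d\Pi=\int_\Gamma\chi\Pi\,d\xi-\int\chi\Pi\,(\Lambda\xi)_m\,dm+\int\chi'\xi^\sharp\Pi\,dm,
\]
and the last term is $O(L/R)$. Also $\int_\Gamma\chi\,d\Theta=-\int\chi'\Theta\,dm=O(1/R)$, because $|\Theta|\le C(\phi^2+F^2)$. Lemmas~\ref{identity} and~\ref{long} now give
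\begin{equation}\label{J2}
J_2\le-\frac12\int_\Gamma\chi\,(e^\phi-1-\phi)(3\,dm+e^\phi dx)+C\ve .
\end{equation}

Add \eqref{J1} and \eqref{J2}, integrate over $[0,T]$, and use \eqref{quiet} and \eqref{Jbound}. Since $|\phi|\le C$, we obtain
\[
\int_0^T\!\!\int_{\Gamma(t)}\chi\,\phi^2\,(dm+dx)\,dt\le C\ve T+C\le CT^{5/6}.
\]
This proves the proposition. \qed

\section{Formation of the delta-shock}\label{sec4}
In this section, constants may depend on the solution.

\subsection{The state at the blow-up time}
For a smooth solution, $v=X_m$ and $\Phi=\phi\circ X$ satisfy
\begin{equation}\label{lag}
v_{tt}+e^\Phi v=1,\qquad \Phi_m=-vF,\qquad F_m=1-e^\Phi v .
\end{equation}
By Lemma~\ref{static}, $\Phi$ and $F$ are bounded. The first equation then bounds $v$ and $v_t$ on $[0,T_*)$. For $j=0,1,2$, a $C^j$ bound on $v$ gives a $C^{j+1}$ bound on $\Phi$ by the last two equations. Gronwall's inequality in the differentiated first equation then gives a $C^{j+1}$ bound on $v$ and $v_t$. Hence $v_{tt}$ is bounded in $C^3$, and $(v,v_t)$ converges in $C^3$ to a limit $(v_*,\dot v_*)$. Moreover,
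\[
|v(m,t)-1|\le C\Big(|v(m,0)-1|+|v_t(m,0)|+\int_0^{T_*}|\Phi(m,s)|\,ds\Big),
\]
and the right-hand side tends to zero as $|m|\to\infty$.

If $v_*$ had no zero, then $u_x\circ X=v_t/v$ would be bounded. A smooth solution with bounded $u_x$ can be extended \cite[Lemma 2.5]{BKK}, so the zero set of $v_*$ is nonempty. It is also compact. We denote the entropy solution at time $T_*$ by $(X_*,Y_*)$, so that $X_*'=v_*$ and $Y_*'=\dot v_*$.

Let $\mathcal P$ be the nearest-point projection of $X_0+L^2$ onto $\cK$.

\begin{lemma}\label{proj}
Let $Z\in X_0+L^2$ be Lipschitz and $X=\mathcal PZ$. Then $Z-X=Q_m$, where $Q\ge0$ vanishes outside the clusters of $X$. The function $X$ is continuous, equals $Z$ outside its clusters, and satisfies $\operatorname{Lip}X\le\operatorname{Lip}Z$. Every open interval on which $Z$ is strictly decreasing lies in a cluster.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{cone}. At a point $m$ outside the clusters, $Q$ has a minimum, so $X(m+)\le Z(m)\le X(m-)$. Since $X$ is nondecreasing, these three numbers are equal. This gives continuity and the Lipschitz bound. If $Z$ were strictly decreasing near such a point, $Q$ would be negative just to its right.
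\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
We use $\tau=t-T_*$ as the time variable. We show that, for a short time, the entropy solution is given by a projection formula of the kind used for sticky dynamics in \cite{NS,BGSW}.

Step 1: We solve
\begin{equation}\label{fix}
X(\tau)=\mathcal PZ(\tau),\qquad Z(\tau)=X_*+\tau Y_*+\int_0^\tau(\tau-s)F[X(s)]\,ds .
\end{equation}
Consider the complete metric space of curves $X\in C([0,\tau_0];\cK)$ with $\|X-X_*\|\le1$ and $\operatorname{Lip}X\le1+\sup v_*$. For such curves $F_m=1-e^\Phi X_m$ is bounded. With $Y:=Z_\tau$, we therefore have
\begin{equation}\label{zeta}
Z_m=v_*+\tau\dot v_*+O(\tau^2),\qquad Y_m=\dot v_*+O(\tau)\qquad\text{in }L^\infty .
\end{equation}
The projection is nonexpansive. By Lemmas~\ref{proj} and~\ref{poisson}, \eqref{fix} defines a contraction of this space when $\tau_0$ is small. Its fixed point is Lipschitz in $\tau$.

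Step 2: We show that clusters can only grow. If $I$ is a cluster of $X(\tau)$, then $\int_IZ_m\,dm=0$. By \eqref{zeta} and \eqref{bd2},
\begin{equation}\label{meanv}
\int_Iv_*\,dm\le C\tau|I|,\qquad |I|\le C .
\end{equation}
Since $v_*$ is nonnegative and Lipschitz, this forces $v_*\le C\sqrt{\tau_0}$ on $I$. So for small $\tau_0$, all clusters lie in a small neighborhood of the zero set of $v_*$. By transversality and \eqref{zeta}, $Y_m\le-c<0$ on this neighborhood at all times in $[0,\tau_0]$.

Let $s<\tau$, and let $m$ belong to a cluster $(m_1,m_2)$ of $X(s)$. Write $\Delta f$ for the mean of $f$ over $(m_1,m)$ minus its mean over $(m,m_2)$. Then $\Delta Z(s)\ge0$, because $Q(m,s)\ge0$. Since $\Delta Y>0$, it follows that $\Delta Z(\tau)>0$. If $Q(m,\tau)$ were zero, we would have $\Delta Q_m(\tau)\le0$. Together with $\Delta X(\tau)\le0$, this would give $\Delta Z(\tau)\le0$. Hence $m$ lies in a cluster of $X(\tau)$.

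Step 3: We identify $(X,Y)$ with the entropy solution. For almost every $\tau$, the function $Y-X_\tau$ is the $L^2$ limit of $(Q_m(\tau)-Q_m(s))/(\tau-s)$ as $s\nearrow\tau$. By Step 2, it vanishes outside the clusters of $X(\tau)$ and has mean zero on each of them. It is decreasing on each cluster, since $X_\tau$ is constant there. Its primitive vanishing outside the clusters is therefore nonnegative. Lemma~\ref{cone} shows that \eqref{VI} holds, and uniqueness gives the claim.

Step 4: We prove (i). For small $\tau>0$, \eqref{zeta} shows that $Z$ is strictly decreasing near $m_*$. Hence $m_*$ lies in a cluster $I=(m_-,m_+)$, and $\mathfrak m=|I|$ is nondecreasing by Step 2. The velocity $u(x)$ is the mean of $Y$ over $X^{-1}(x)$, understood as the value of $Y$ when this set is a point. Thus $u(\gamma\pm)=Y(m_\pm)$, and $u(\gamma)$ is the mean of $Y$ over $I$. The strict inequalities follow from $Y_m<0$ on $I$. The relation $\dot\gamma=u(\gamma)$ follows from $X_t=u\circ X$.

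Step 5: We prove (ii), taking $m_*=0$. Near the origin $v_*\ge\kappa m^2/4$. So \eqref{meanv} confines every cluster to $|m|\le C\sqrt\tau$. In this region,
\[
Z_m=\tfrac\kappa2m^2-\lambda\tau+O(\tau^{3/2}).
\]
By Lemma~\ref{proj}, $I$ contains $\{|m|<\sqrt{\lambda\tau/\kappa}\}$, so $\mathfrak m$ is comparable to $\sqrt\tau$. Let $\bar m$ be the midpoint of $I$. The values $Z(m_\pm)$ and the mean of $Z$ over $I$ all equal $\gamma$. Hence $\int_I(m-\bar m)Z_m\,dm=0$ and $\int_IZ_m\,dm=0$, which give
\[
\frac{\kappa\,\bar m\,\mathfrak m^3}{12}=O(\tau^{3/2}\mathfrak m^2),\qquad \frac\kappa2\Big(\bar m^2+\frac{\mathfrak m^2}{12}\Big)=\lambda\tau+O(\tau^{3/2}).
\]
Thus $\bar m=O(\tau)$ and $\mathfrak m=\sqrt{24\lambda\tau/\kappa}+O(\tau)$. Integrating $Y_m=-\lambda+O(\sqrt\tau)$ over $I$ gives the velocity jump.

Outside $I$ we have $\frac\kappa2m^2\ge(3-o(1))\lambda\tau$. By \eqref{zeta}, $Z_m$ is then comparable to $\min(m^2,1)$ there. So there is no other cluster, $X_m=Z_m\ge c\tau$ outside $I$, and $u$ is Lipschitz on each side of $\gamma$. For small $m>m_+$, the distance $X(m)-\gamma$ is comparable to $m^3-m_+^3$. Hence $1/\rho_r=Z_m$ is comparable to $\tau+|x-\gamma|^{2/3}$. The same holds for $m<m_-$.

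The last assertion of the theorem is proved in Subsection~\ref{data}. \qed

\section{Appendix}

\subsection{Poisson equation}
\begin{lemma}\label{poisson}
Let $X_1\in\cX$, and let $X_2$ be nondecreasing with $d:=\|X_2-X_1\|<\infty$. Then $X_2\in\cX$, and $\cE[X_2]$ is bounded in terms of upper bounds for $\cE[X_1]$ and $d$. If both energies are at most $H$, then
\[
\|F[X_2]-F[X_1]\|\le C(H)\,d,\qquad \big|\cE[X_2]-\cE[X_1]+\langle F[X_1],X_2-X_1\rangle\big|\le C(H)\,d^2 .
\]
\end{lemma}

\begin{proof}
The map $X_2$ tends to $\pm\infty$ at $\pm\infty$, so its inverse $M_2$ is defined. Integrate $|m-N_1(x)|$ over the region between the graphs of $M_i$ and $N_1$, in the two possible orders. This gives
\begin{equation}\label{area}
\frac12\int(M_i-N_1)^2\,dx=\int_\R\int_{N_1^{-1}(m)}^{X_i(m)}(N_1(x)-m)\,dx\,dm,\qquad i=1,2 .
\end{equation}
Since $N_1$ is bi-Lipschitz, the right-hand side is at most $C\|m-N_1(X_i)\|^2\le C(\|F[X_1]\|^2+d^2)$. Hence $g:=M_2-M_1$ is bounded in $L^2$.

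Consider the continuous convex functional
\[
I(\psi)=\int\tfrac12\psi_x^2+e^{\phi_1}(e^\psi-1-\psi)+g\psi_x\,dx,\qquad \psi\in H^1(\R).
\]
On $\{I\le0\}$ we have $\int\psi_x^2+(e^\psi-1-\psi)\,dx\le C\|g\|^2$. As in Lemma~\ref{static}, this bounds $\psi$ in $L^\infty$ and then in $H^1$. So $I$ has a minimizer $\psi$, which solves $-\psi_{xx}+e^{\phi_1}(e^\psi-1)=\rho_2-\rho_1$. Then $\phi_2=\phi_1+\psi$ solves \eqref{EP3} for $\rho_2$, and the first claim follows.

Let $D=N_2-N_1=g+\psi_x$. Then $D_x=e^{\phi_2}-e^{\phi_1}$, so $D\in H^1$ and $D_x\psi\ge cD_x^2$. With $X_\theta=(1-\theta)X_1+\theta X_2$,
\[
c\|D\|_{H^1}^2\le\int(D^2+D_x\psi)\,dx=\int Dg\,dx=\int_\R\int_{X_2(m)}^{X_1(m)}D\,dx\,dm\le d\sup_{0\le\theta\le1}\|D\circ X_\theta\| .
\]
The second inequality in \eqref{bd2} passes to these convex combinations. Therefore
\[
\|D\circ X_\theta\|^2\le C\sum_{j\in\mathbb Z}\sup_{[j,j+1]}D^2\le C\|D\|_{H^1}^2,
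\]
and $\|D\|_{H^1}\le Cd$. The Lipschitz bound follows from $F[X_2]-F[X_1]=N_1(X_1)-N_1(X_2)-D(X_2)$.

For the energy, note that $M_1-N_1=-\phi_{1x}$ and $M_2-N_1=D-\phi_{2x}$, and that $W(\phi_2)-W(\phi_1)=\phi_2D_x+O(D_x^2)$. An integration by parts gives
\[
\cE[X_2]-\cE[X_1]=\tfrac12\|M_2-N_1\|^2-\tfrac12\|M_1-N_1\|^2+O(\|D\|_{H^1}^2).
\]
By \eqref{area}, the first two terms on the right add up to
\[
\int_\R\int_{X_1(m)}^{X_2(m)}(N_1(x)-m)\,dx\,dm=-\langle F[X_1],X_2-X_1\rangle+O(d^2).\qedhere
\]
\end{proof}

\subsection{The initial data of \cite{BKK}}\label{data}
Shift the initial time to zero and put $g(z)=\ve u_0'(\ve^{3/2}z)$. The hypotheses of \cite[Theorem 1.1]{BKK} include
\[
g(0)=-1,\qquad g''(0)=6,\qquad |g^{(j)}|\le7\quad(0\le j\le3),\qquad |g-\overline U'|\le\frac{z^2}{40(1+z^2)},
\]
where $\overline U$ is defined by $z+\overline U+\overline U^3=0$. Since
\[
1+\overline U'=\frac{3\overline U^2}{1+3\overline U^2}\ge\frac{z^2}{3(1+z^2)},
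\]
we have $1+g\ge z^2/(4(1+z^2))$. As in \cite[Proposition 2.4]{BKK}, $\ve$ is taken small in terms of $\|(\rho_0-1,u_0)\|_{L^2}$, $\inf\rho_0$ and $\|\rho_0\|_{C^3}$. These quantities bound the energy.

Regard $w=\rho_0v$ as a function of the rescaled initial position $z$ and of $s=t/\ve$. Then \eqref{lag} becomes
\[
w_{ss}=\ve^2(\rho_0-e^\Phi w),\qquad \Phi_z=-\ve^{3/2}wF,\qquad F_z=\ve^{3/2}(\rho_0-e^\Phi w),
\]
with $w=1$ and $w_s=g$ at $s=0$. The argument following \eqref{lag} shows that, for $s<\min(2,T_*/\ve)$,
\[
w=1+sg+O(\ve^2),\qquad w_s=g+O(\ve^2)\qquad\text{in }C^2_z .
\]
Hence $T_*/\ve=1+O(\ve^2)$, and at that time $w=1+g+O(\ve^2)$ in $C^2_z$. All zeros of $w$ then lie in $|z|\le C\ve$, where $w_{zz}\ge5$ and $w_s\le-\frac12$. Since $w\ge0$, there is exactly one zero. At that zero, $v_*''>0$ and $\dot v_*<0$.

\end{document}
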